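\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}

\title[Efroymson's theorem without smooth cell decomposition]{Efroymson's approximation theorem without smooth cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{o-minimal structures, Efroymson's theorem, analytic approximation, Denjoy--Carleman classes, cell decomposition}
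\subjclass[2020]{03C64, 14P10, 26E10, 32B20, 41A30}

\begin{document}

\begin{abstract}
We determine the o-minimal expansions of the real field in which Efroymson's approximation theorem holds. For polynomially or exponentially bounded structures, continuous definable functions have definable $\C^\infty$ (resp.\ analytic) approximations if and only if the structure is generated by $\C^\infty$ (resp.\ analytic) functions on Euclidean spaces. In general a growth condition is added. The derivatives of $\C^m$ mappings can then be approximated too, for every $m$. We deduce analytic approximation in all quasi-analytic Denjoy--Carleman structures, although these need not admit analytic cell decomposition, and in a structure that defines a nowhere $\C^\infty$ function. We also show that Efroymson's theorem fails in some polynomially bounded o-minimal structure.
\end{abstract}
\maketitle

\section{Introduction}

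G. Efroymson \cite{ef} showed that a continuous semialgebraic function can be approximated by Nash functions, with an error smaller than any prescribed positive continuous semialgebraic function. M. Shiota \cite{shiota} approximated the derivatives as well. The following o-minimal version is due to A. Valette and G. Valette \cite{vv}.

\begin{thm}\label{thm_vv}
Consider a polynomially bounded o-minimal structure with $\C^\infty$ cell decomposition, and let $m\in\{0,1\}$. On a definable $\C^\infty$ submanifold of $\R^n$, the definable $\C^\infty$ functions are dense among the definable $\C^m$ functions for the $\C^m$ Efroymson topology.
\end{thm}

Structures that define the exponential function had been treated by A. Fischer \cite{fischer}. He too assumes $\C^\infty$ cell decomposition, as do the recent $\C^\infty$ approximation theorems for Lipschitz mappings of \cite{nvv}. In an arbitrary o-minimal structure, J. Escribano's theorem \cite{escribano} gives approximations of any finite class of differentiability.

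One would like to have Efroymson's theorem in every o-minimal structure. We show that this is false (Theorem \ref{thm_failure}), and we determine exactly when it is true (Theorem \ref{thm_main}). For a polynomially or exponentially bounded structure, the necessary and sufficient condition is that the structure be \emph{generated} by $\C^\infty$ functions on Euclidean spaces. For other structures one must add that definable functions of one variable are dominated at infinity by definable $\C^\infty$ functions. Under these conditions we approximate derivatives of every finite order. All this remains true with ``analytic'' in place of ``$\C^\infty$''.

Our condition is strictly weaker than cell decomposition. We show that the quasi-analytic Denjoy--Carleman structures of \cite{rsw} are generated by analytic functions. In these structures the $\C^\infty$ approximations of Theorem \ref{thm_vv} can therefore be replaced with analytic ones, even when analytic cell decomposition fails (Theorem \ref{thm_dc}). We also construct a polynomially bounded structure that has analytic approximation and defines a nowhere $\C^\infty$ function (Theorem \ref{thm_nowhere}).

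So the function to be approximated may have no smooth piece to start from. We use Wilkie's theorem of the complement \cite{wilkie} to write it, generically, as an iterated limit of smooth functions (Section \ref{sect_lemmas}). The parameters of these limits are then regarded as infinitely large elements of a real closed field, over which we prove a theorem of Weierstrass type (Section \ref{sect_field}). Finally, they are replaced with rapidly growing functions of the point (Section \ref{sect_proof}). Neither Efroymson's theorem nor Theorem \ref{thm_vv} is used. The examples are in Section \ref{sect_examples}.

\section{Framework and basic facts}

The letter $m$ denotes a nonnegative integer, and $r$ is either $\infty$ or $\omega$, where $\C^\omega$ means real analytic. We write $B_s$ for the closed ball of radius $s$ centered at the origin, and $\V_\delta(X):=\{x:d(x,X)<\delta\}$.

\subsection{O-minimal structures.}
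Let $\D$ be an o-minimal structure expanding the real field. Definability is always with parameters. We use freely $\C^p$ cell decomposition and stratification for finite $p$, as well as definable choice \cite{dries,dm}. We write $\D^m(X,Y)$ for the set of definable $\C^m$ mappings from $X$ to $Y$, omitting $Y$ when $Y=\R$, and similarly $\D^r(X,Y)$. The set of positive continuous definable functions on $X$ is $\D^+(X)$. The structure \emph{generated} by some functions is the smallest one that contains their graphs and the semialgebraic sets.

\begin{dfn}
The structure $\D$ is \emph{$\C^r$-generated} if it is generated by $\bigcup_n\D^r(\R^n)$. It is \emph{$\C^r$-bounded} if for every definable $f:\R\to\R$ there is $\phi\in\D^r(\R)$ such that $f(t)<\phi(t)$ for all large $t$.
\end{dfn}

By Miller's dichotomy \cite{miller_exp}, $\D$ is polynomially bounded or defines $\exp$. Hence $\D$ is $\C^r$-bounded whenever it is exponentially bounded, that is, whenever every definable germ at $+\infty$ is dominated by an iterate of $\exp$. This includes the polynomially bounded case.

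A structure with $\C^r$ cell decomposition has both properties. Indeed, a $\C^r$ cell is the image of some $\R^d$ under a definable $\C^r$ mapping, and a function $f$ that is $\C^r$ and increasing near $+\infty$ is dominated by $f(a+t^2)+1$, with $a$ large.

\subsection{Efroymson's topology.}
For a $\C^m$ mapping $f$ on an open set, let $|f|_m$ be the function $\max_{|\alpha|\le m}|\pa^\alpha f|$. A definable $\C^r$ submanifold $M$ of $\R^n$ has a definable open neighborhood $U_M$ on which the nearest point retraction $\pi_M:U_M\to M$ is defined and $\C^r$. For a $\C^m$ mapping $f$ on $M$, we let $|f|_m$ be the restriction to $M$ of $|f\circ\pi_M|_m$. The sets $\{g:|f-g|_m<\ep\}$, $\ep\in\D^+(M)$, are the basic neighborhoods of $f$ in the \emph{$\C^m$ Efroymson topology}.

Here is our main result.

\begin{thm}\label{thm_main}
Let $\D$ be any o-minimal expansion of the real field and let $r\in\{\infty,\omega\}$. The following are equivalent.
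\begin{enumerate}[(i)]
\item $\D$ is $\C^r$-generated and $\C^r$-bounded.
\item For every $n$, $\D^r(\R^n)$ is dense in $\D^0(\R^n)$ for the $\C^0$ Efroymson topology.
\item For every $m\in\N$ and all definable $\C^r$ submanifolds $M\subset\R^n$ and $N\subset\R^k$, $\D^r(M,N)$ is dense in $\D^m(M,N)$ for the $\C^m$ Efroymson topology.
\end{enumerate}
In particular, if $\D$ is polynomially or exponentially bounded, then (ii) and (iii) hold if and only if $\D$ is $\C^r$-generated.
\end{thm}

We leave open whether the first condition of (i) implies the second one in a structure that is not exponentially bounded.

\subsection{Towers.}\label{sect_towers}
A property holds for \emph{generic} $x$ if it holds on a dense open definable set. A property of $t=(t_1,\dots,t_k)$ holds \emph{ultimately} if it holds for all large $t_1$, all $t_2$ large enough in terms of $t_1$, and so on. A \emph{tower} over a definable open set $V\subset\R^n$ is a set
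$$\{(x,t)\in V\times\R^k:\ t_i>\xi_i(x,t_1,\dots,t_{i-1}),\ i=1,\dots,k\},$$
where each $\xi_i$ is definable and continuous on the set given by the preceding conditions. Towers are open. If $W$ is a tower over $V$ and $K\subset V$ is compact, then ultimately $K\times\{t\}\subset W$.

Let $X\subset\R^n\times\R^k$ be definable, and take a cell decomposition compatible with $X$. Starting from an open cell of $\R^n$ and passing $k$ times to the uppermost cell, we see that $X$ or its complement contains a tower over this open cell. Consequently, \emph{$X$ contains a tower over a dense open set if $X$ is dense, or if for generic $x$ we ultimately have $(x,t)\in X$.} For $n=0$, we see that a definable property of $t$ ultimately holds or ultimately fails.

\section{Some preliminary lemmas}\label{sect_lemmas}

Call \emph{admissible} a family $\A=(\A_n)$ of algebras $\A_n\subset\C^\infty(\R^n)$ that contains the real polynomials and is stable under partial derivatives and under substitution of variables for variables. Let $\E$ be the family of all coordinate projections of zero sets of elements of $\A$. It contains the semialgebraic sets and the graphs of the elements of $\A$, and it is stable under finite unions, finite intersections, products, and linear images. Wilkie's theorem \cite[Theorem 1.8]{wilkie}, applied to $\E$, reads as follows.

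\begin{thm}[Wilkie]\label{thm_wilkie}
Let $\A$ be admissible. Assume that for each $P\in\A_n$ the number of connected components of $P^{-1}(0)\cap H$ is bounded independently of the affine subspace $H\subset\R^n$. Then the smallest family that contains $\E$ and is stable under finite unions, finite intersections, coordinate projections and topological closure is an o-minimal structure.
\end{thm}

In the next two lemmas, we assume that $\D$ is generated by an admissible family $\A$ of $\C^r$ functions. Theorem \ref{thm_wilkie} then applies, and the structure it describes is $\D$. If $\D$ is $\C^r$-generated, we may take $\A_n=\D^r(\R^n)$.

\begin{lem}\label{lem_sets}
For every closed definable set $X\subset\R^n$ there is a set $E\subset\R^n\times\R\times\R^k$ in $\E$ such that, for each $s>0$, the fibers of $E$ satisfy, ultimately in $t$,
$$X\cap B_s\subset E_{s,t}\subset\V_{1/s}(X).$$
\end{lem}

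\begin{proof}
Call a closed set \emph{good} if it has this property. Zero sets of elements of $\A$ are good. Goodness is preserved by finite unions, permutations of coordinates, and products with $\R$.

Let $X$ and $X'$ be good, with associated sets $E$ and $E'$. Adding dummy parameters, we may assume that $k$ is the same for both. Given $s$, compactness yields
$$\V_{1/s'}(X)\cap\V_{1/s'}(X')\cap B_s\subset\V_{1/s}(X\cap X')$$
for large $s'$. So the sets $E_{s',t}\cap E'_{s',t}\cap B_s$, with $(s',t)$ in the role of $t$, show that $X\cap X'$ is good.

Let $\pi$ be a coordinate projection and $Y:=\overline{\pi(X)}$. Given $s$, compactness yields $Y\cap B_s\subset\V_{1/(2s)}(\pi(X\cap B_{s'}))$ for large $s'$. So the sets $\V_{1/(2s)}(\pi(E_{s',t}))$ show that $Y$ is good. In both cases the new family belongs to $\E$.

It follows that the projections of good sets form a family that contains $\E$ and is stable under the four operations of Theorem \ref{thm_wilkie}. Every definable set is thus the projection of a good set. If it is closed, it is good by the preceding paragraph.
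\end{proof}

The next lemma replaces $\C^r$ cell decomposition. A zero of a mapping $\R^q\to\R^q$ is \emph{nondegenerate} if the differential is invertible there.

\begin{lem}\label{lem_generic}
Let $f:\R^n\to\R$ be definable. There are a dense open definable set $V$ on which $f$ is $\C^m$, a tower $W$ over $V$, and $g\in\D^r(W)$ such that
\begin{equation}\label{eq_generic}
|\pa_x^\alpha(g(x,t)-f(x))|<1/t_1\qquad\text{for }(x,t)\in W,\ |\alpha|\le m.
\end{equation}
Moreover, there is a $q$-tuple $\Phi$ of elements of $\A$ such that $g$ is the first component of a continuous mapping $w:W\to\R^q$ for which $w(x,t)$ is always a nondegenerate zero of $\Phi(x,t,\cdot)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_sets} to the closure of the graph of $f$, and write
$$E_{s,t}=\{(x,w_1):\ \exists\, w_2,\dots,w_q,\ P(x,s,t,w)=0\},\qquad P\in\A.$$
Suppose that $f$ is continuous near $x$, and let $\eta>0$. Then, ultimately in $(s,t)$, the zero set $Z$ of $P(x,s,t,\cdot)$ is nonempty and contained in $\{w:|w_1-f(x)|<\eta\}$.

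For $u=(s,t,c,\lambda)$, with $c\in\R^q$ and $\lambda>0$, choose definably a point $w(x,u)$ at which
$$w\mapsto\lambda P(x,s,t,w)^2+|w-c|^2$$
attains its minimum, and set $g:=w_1$. If $Z\ne\emptyset$, this minimum is at most $d(c,Z)^2$. Hence, as $\lambda\to+\infty$, the point $w(x,u)$ stays bounded and all its cluster points lie in $Z$. The function $h:=g-f$ therefore has the following property:
\begin{equation}\label{eq_null}
\text{for generic $x$ and every $\eta>0$, ultimately }|h(x,u)|<\eta.
\end{equation}

The point $w(x,u)$ is a zero of
\begin{equation}\label{eq_phi}
\Phi:=\lambda P\,\nabla_wP+w-c.
\end{equation}
The mapping $w$ is $\C^1$ on a dense open definable subset $O$ of $\{\lambda>0\}$. Differentiating with respect to $c$, we get $\pa_w\Phi\cdot\pa_cw=\mathrm{Id}$ on $O$. So these zeros are nondegenerate, and $w$ is $\C^r$ on $O$ by the implicit function theorem. The set $O$ contains a tower over a dense open set, on which we may assume that $f$ is $\C^m$.

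We claim that if a definable $\C^1$ function $h$ on this tower satisfies (\ref{eq_null}), then so does $\pa h/\pa x_i$. Otherwise there are $\eta>0$, a sign, and a nonempty open set of points $x$ at which ultimately $\pm\pa h/\pa x_i\ge\eta$. This inequality then holds on a tower over a smaller open set. So it ultimately holds on a whole fixed segment $[a,a+\delta e_i]$ with generic endpoints. This gives $|h(a+\delta e_i,u)-h(a,u)|\ge\delta\eta$ ultimately, contradicting (\ref{eq_null}).

Thus $\pa_x^\alpha(g-f)$ satisfies (\ref{eq_null}) for $|\alpha|\le m$. Put a dummy parameter in front of $u$, and call $t$ the resulting tuple. For generic $x$, we ultimately have $(x,u)\in O$ and the inequalities (\ref{eq_generic}). By Section \ref{sect_towers}, both hold on a tower over a dense open set.
\end{proof}

The last lemma is valid in every o-minimal structure. It controls derivatives with respect to a parameter, by an argument familiar from proofs of the Yomdin--Gromov parametrization theorem (compare \cite{pw}). Given a definable open set $U\subset\R^n$ and $\rho\in\D^0(U)$ with $\rho(x)\ge|x|^2$, we set
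\begin{equation}\label{eq_omega}
\Omega_a:=\{(x,t)\in U\times\R:\ t\ge a,\ \rho(x)\le t\}.
\end{equation}

\begin{lem}\label{lem_parameter}
Let $\eta$ be a positive definable function tending to $0$ at $+\infty$. Let $u$ be definable and $\C^m$ near $\Omega_a$, with $|\pa^\alpha_xu(x,t)|\le\eta(t)^{2^m}$ on $\Omega_a$ for $|\alpha|\le m$. Then $|u|_m(x,t)\le\eta(t)$ on $\Omega_b$, for $b$ large.
\end{lem}

\begin{proof}
Let $v$ be definable and $\C^1$ near $\Omega_a$, with $|v|$ and all the $|\pa v/\pa x_i|$ at most $\mu(t)^2$, where $\mu$ is positive, definable and tends to $0$. We claim that $|\pa_tv|\le\mu(t)$ on some $\Omega_b$. If not, there is a definable $\C^1$ arc $x(t)$, defined for large $t$, with $(x(t),t)\in\Omega_a$ and $|\pa_tv(x(t),t)|>\mu(t)$. Put $\phi(t):=v(x(t),t)$. By monotonicity, the derivative of a definable function that is $o(t)$ tends to $0$. This applies to $x(t)$ and to $|\phi|^{1/2}$. Since $|\phi|^{1/2}\le\mu$, we get $\phi'=o(\mu)$. Hence $\pa_tv=\phi'-\pa_xv\cdot x'=o(\mu)$ along the arc, a contradiction.

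By induction on $j$, the claim gives $|\pa_t^j\pa_x^\alpha u|\le\eta(t)^{2^{m-j}}$ for $j+|\alpha|\le m$ and $t$ large.
\end{proof}

\section{Approximations over a field of germs}\label{sect_field}

In this section $\D$ is $\C^r$-generated and $m$ is fixed.

Let $R_0:=\R$, and let $R_k$ be the field of germs at $+\infty$ of the one-variable functions definable in $R_{k-1}$. It is an elementary extension of $R_{k-1}$, generated by the germ $\tau_k$ of the identity, and $\tau_k$ exceeds every element of $R_{k-1}$ (see \cite{coste}). Then $R:=\bigcup_kR_k$ is an o-minimal elementary extension of our structure. The subscript $R$ denotes extension to $R$.

A set is \emph{$R$-definable} if it is definable in $R$ with parameters. Equivalently, it is the fiber at $\tau:=(\tau_1,\dots,\tau_k)$ of the extension of a definable set, for some $k$. The point $\tau$ lies in the extension of every tower of $\R^k$ (over $\R^0$). So, for definable $X\subset\R^k$,
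\begin{equation}\label{eq_transfer}
\tau\in X_R\iff X\text{ contains a tower}.
\end{equation}

A subset of $R^n$ will be called \emph{compact} if it is $R$-definable, closed and bounded. Continuous $R$-definable mappings on such sets are uniformly continuous and have compact image \cite{dries}. For a compact subset $K$ of an open $R$-definable set $U$ and $p\in\N$, there is an $R$-definable $\C^p$ function equal to $1$ near $K$ with compact support in $U$. This follows from the $\C^p$ approximation of continuous functions \cite{escribano,tham}.

\begin{dfn}
A \emph{regular function} is a function $x\mapsto G_R(x,\tau)$, with domain $\{x\in R^n:(x,\tau)\in W_R\}$, where $W\subset\R^{n+k}$ is open and definable and $G\in\D^r(W)$.

For an open $R$-definable set $U$, let $\Sm(U)$ be the set of $R$-definable $\C^m$ functions $f$ on $U$ with the following property: for every compact $K\subset U$ and every positive $\ep\in R$, there is a regular function $g$, whose domain contains $K$, such that $|f-g|_m<\ep$ on $K$.
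\end{dfn}

Regular functions are stable under composition. By the chain rule and uniform continuity, so is $\Sm$: if $f:U\to V$ has components in $\Sm(U)$ and $h\in\Sm(V)$, then $h\circ f\in\Sm(U)$. (Approximate $h$ on a compact neighborhood of $f(K)$.) In particular, $\Sm(U)$ is a ring that contains the inverses of its nowhere vanishing elements.

\begin{lem}\label{lem_basic}
\begin{enumerate}[(a)]
\item Every $R$-definable function $f:R^n\to R$ belongs to $\Sm(V)$ for some dense open $R$-definable set $V$.
\item There is a $\C^{2m}$ function $\theta:R\to[0,1]$ in $\Sm(R)$ such that $\theta(y)=0$ for $y\le0$ and $\theta(y)=1$ for $y\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $f=F_R(\cdot,\tau)$, with $F$ definable on $\R^{n+k}$. Lemma \ref{lem_generic}, applied to $F$, gives a dense open set $V'\subset\R^{n+k}$, a tower $W\subset\R^{n+k+p}$ over $V'$, defined by functions $\xi_1,\dots,\xi_p$, and a function $g\in\D^r(W)$. The fiber of $V'$ at a generic point of $\R^k$ is dense. By (\ref{eq_transfer}), so is the fiber $V$ of $V'_R$ at $\tau$.

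Let $K\subset V$ be compact and $\ep>0$. Both are defined over some $R_l$, $l\ge k$. By induction on $i$, the extension of $\xi_i$ is defined and continuous on $K\times\{(\tau,\tau_{l+1},\dots,\tau_{l+i-1})\}$, and its maximum there is smaller than $\tau_{l+i}$ because it belongs to $R_{l+i-1}$. The regular function $g_R(\cdot,\tau,\tau_{l+1},\dots,\tau_{l+p})$ is thus defined on $K$. By (\ref{eq_generic}), it approximates $f$ there to within $1/\tau_{l+1}<\ep$.

(b) The function $\phi(y,\delta):=(y+\sqrt{y^2+\delta^2})^{2m+1}$ is analytic off the origin and positively homogeneous of degree $2m+1$. Hence it is $\C^{2m}$ on the plane. The functions $\phi_R(\cdot,1/\tau_l)$ are regular, and $1/\tau_l$ takes arbitrarily small positive values in $R$. So $\phi_0:=\phi_R(\cdot,0)$ belongs to $\Sm(R)$. Take $\theta(y):=\phi_0(y)/(\phi_0(y)+\phi_0(1-y))$.
\end{proof}

\begin{pro}\label{pro_weierstrass}
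Every $R$-definable $\C^m$ function $f$ on an open set $U\subset R^n$ belongs to $\Sm(U)$.
\end{pro}

Step \ref{step_strata} below uses Taylor polynomials along strata, in the manner of \cite{shiota,escribano}. The idea of Step \ref{step_cell}, mapping the whole space into a cell, comes from \cite{vv}.

\begin{proof}
We argue by induction on $n$. The case $n=0$, that of constants, is contained in Lemma \ref{lem_basic}(a). Let $n\ge1$. By the induction hypothesis, $\Sm(R^n)$ contains all the $R$-definable $\C^m$ functions that depend on fewer than $n$ of the coordinates.

Multiplying by a cutoff function, we may assume that $U=R^n$ and that $\supp f$ is compact. Let $V$ be given by Lemma \ref{lem_basic}(a). Take a $\C^{2m}$ cell decomposition compatible with $V$ and $\supp f$, and let $Z$ be the union of its non-open cells. Stratify the closed set $Z$ into $\C^{2m}$ cells $S_1,\dots,S_q$, such that the restrictions to each of them of the $\pa^\alpha f$, $|\alpha|\le m$, are $\C^m$. Number them by nondecreasing dimension, so that each $Z_i:=S_1\cup\dots\cup S_i$ is closed. Now fix $\ep>0$.

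\begin{step}\label{step_strata}
Starting from $\psi_0:=1$, we construct $\psi_i,g_i\in\Sm(R^n)$, $1\le i\le q$, such that $\psi_i$ is $\C^{2m}$, $\psi_if$ vanishes near $Z_i$, and
\begin{equation}\label{eq_step}
|\psi_{i-1}f-\psi_if-g_i|_m<\ep\quad\text{on }R^n.
\end{equation}

Put $u:=\psi_{i-1}f$. After a permutation of the coordinates, $S_i$ is the graph of a $\C^{2m}$ mapping $\xi:D\to R^{n-d}$, with $D\subset R^d$ open and $d<n$. Denote the coordinates by $(x,y)\in R^d\times R^{n-d}$. The set $S_i\cap\supp u=Z_i\cap\supp u$ is compact, and so is its projection $K\subset D$. Let $a$ be a $\C^{2m}$ cutoff function equal to $1$ near $K$, with compact support in $D$. For $\delta>0$, set
$$\chi(x,y):=a(x)\,\theta\Big(2-\frac{|y-\xi(x)|^2}{\delta^2}\Big),\qquad T(x,y):=\sum_{|\beta|\le m}c_\beta(x)(y-\xi(x))^\beta,$$
where $c_\beta(x):=\pa_y^\beta u(x,\xi(x))/\beta!$. By Leibniz's rule and the choice of the strata, the $c_\beta$ are $\C^m$. Near $\supp a$, the mappings $\xi$ and $c_\beta$ agree with $\C^m$ mappings defined on all of $R^d$. Hence $\chi$ and $\chi T$, extended by zero, belong to $\Sm(R^n)$.

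Use the coordinates $(x,z)$, where $z:=y-\xi(x)$; they do not depend on $\delta$. We have $\pa_z^\beta(u-T)=0$ on $D\times\{0\}$ for $|\beta|\le m$. So all the derivatives of $u-T$ of order at most $m$ vanish there. By Taylor's formula and uniform continuity, those of order $j\le m$ are $o(\delta^{m-j})$ on $\supp a\times\{|z|\le2\delta\}$, as $\delta\to0$ in $R$. The function $\chi$ is supported in this set, and its derivatives of order $j$ are $O(\delta^{-j})$. Therefore $|\chi(u-T)|_m<\ep$ for $\delta$ small.

Set $\psi_i:=(1-\chi)\psi_{i-1}$ and $g_i:=\chi T$. Then (\ref{eq_step}) holds. As $\chi=1$ near $Z_i\cap\supp u$, the function $\psi_if=(1-\chi)u$ vanishes near $Z_i$.
\end{step}

\begin{step}\label{step_cell}
We show that $\psi_qf\in\Sm(R^n)$.

This function vanishes near $Z$. It is thus a finite sum of functions $v$, each of which has compact support in a bounded open cell $C$ of the decomposition and agrees with $\psi_qf$ on $C$. Since $C\subset V$, we have $v_{|C}\in\Sm(C)$. The cell is given by inequalities $\xi_j(x_1,\dots,x_{j-1})<x_j<\xi'_j(x_1,\dots,x_{j-1})$. For some $\delta\in(0,\frac12)$, the support of $v$ is contained in
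$$C^\delta:=\Big\{x\in C:\ \delta\le\frac{x_j-\xi_j}{\xi'_j-\xi_j}\le1-\delta,\ j=1,\dots,n\Big\}.$$

Let $\sigma_0(y):=\frac\delta2+\theta(\frac y\delta)(y-\frac\delta2)$ and $\sigma(y):=1-\sigma_0(1-\sigma_0(y))$. Then $\sigma\in\Sm(R)$ is the identity on $[\delta,1-\delta]$, and it maps the rest of $R$ into $(0,\delta)\cup(1-\delta,1)$. Define $h=(h_1,\dots,h_n):R^n\to C$ recursively by
$$h_j:=a_j+(b_j-a_j)\,\sigma\Big(\frac{x_j-a_j}{b_j-a_j}\Big),$$
where $a_j:=\xi_j(h_1,\dots,h_{j-1})$ and $b_j:=\xi'_j(h_1,\dots,h_{j-1})$. These are $\C^m$ functions of $x_1,\dots,x_{j-1}$, so $h_j\in\Sm(R^n)$. The mapping $h$ is the identity on $C^\delta$, and $h(x)\in C^\delta$ forces $h(x)=x$. Hence $v=v_{|C}\circ h\in\Sm(R^n)$.
\end{step}

By (\ref{eq_step}), the function $g:=\psi_qf+\sum_ig_i\in\Sm(R^n)$ satisfies $|f-g|_m\le q\ep$. As $q$ does not depend on $\ep$, we conclude that $f\in\Sm(R^n)$.
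\end{proof}

\section{$\C^r$-approximations of $\C^m$ functions}\label{sect_proof}

We now return to the real field.

\subsection{The case of an open set.}
Assume that $\D$ is $\C^r$-generated and $\C^r$-bounded, and let $U\subset\R^n$ be open and definable. There is $\zeta\in\D^1(\R^n)$ with zero set $\R^n\setminus U$ \cite{dm}. The function $\rho:=|x|^2+\zeta^{-2}$ is proper on $U$. We use it to define $\Omega_a$ as in (\ref{eq_omega}).

\begin{lem}\label{lem_family}
Let $f\in\D^m(U)$, and let $\eta$ be a positive definable function on $(0,+\infty)$ tending to $0$ at $+\infty$. There are $a>0$ and a definable $\C^r$ function $F$ on a neighborhood of $\Omega_a$ such that $u(x,t):=F(x,t)-f(x)$ satisfies $|u|_m(x,t)\le\eta(t)$ on $\Omega_a$.
\end{lem}

\begin{proof}
Apply Proposition \ref{pro_weierstrass} to $f_R$, with $K:=\{\rho_R\le\tau_1\}$ and $\ep:=\eta_R(\tau_1)^{2^m}$. By (\ref{eq_transfer}), we get an open definable set $W\subset\R^{n+k}$, a function $G\in\D^r(W)$, and a tower $T\subset\R^k$ such that, whenever $t\in T$ and $\rho(x)\le t_1$,
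$$(x,t)\in W\quad\text{and}\quad|\pa_x^\alpha(G(x,t)-f(x))|<\eta(t_1)^{2^m}\ \text{ for }|\alpha|\le m.$$
Since $\D$ is $\C^r$-bounded, we can successively choose $\phi_2,\dots,\phi_k\in\D^r(\R)$ such that $(t,\phi_2(t),\dots,\phi_k(t))\in T$ for all large $t\in\R$. Put $F(x,t):=G(x,t,\phi_2(t),\dots,\phi_k(t))$ and apply Lemma \ref{lem_parameter}.
\end{proof}

\begin{pro}\label{pro_open}
$\D^r(U)$ is dense in $\D^m(U)$ for the $\C^m$ Efroymson topology.
\end{pro}

\begin{proof}
We first construct a proper function $\kappa\in\D^r(U)$. Apply Lemma \ref{lem_family} to $\rho$, with $m=1$ and $\eta(t)=1/t$. We get $b\ge2$ and a $\C^r$ function $P$ with $|P-\rho|\le\frac12$ and $|\pa_tP|\le\frac12$ on $\Omega_b$. For $x\in U$, the function $t\mapsto t-b-1-P(x,t)$ has positive derivative on $[\rho(x)+b,\rho(x)+b+2]$ and takes opposite signs at the endpoints. Its unique zero $\kappa(x)$ in this interval is a definable function of $x$, which is $\C^r$ by the implicit function theorem. It is proper because $\kappa>\rho$.

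Let now $f\in\D^m(U)$ and $\ep\in\D^+(U)$. By the chain rule, there is $A\in\D^+(U)$ such that, for every constant $a$ and every $\C^m$ function $u(x,t)$, the function $\tilde u(x):=u(x,\kappa(x)+a)$ satisfies
$$|\tilde u|_m(x)\le A(x)\,|u|_m(x,\kappa(x)+a).$$
Let $\eta(t)$ be the smaller of $1/t$ and $\inf_{\kappa\le t}\ep/(2A)$. It is positive since $\kappa$ is proper. Take $a$ and $F$ as in Lemma \ref{lem_family}. Then $(x,\kappa(x)+a)\in\Omega_a$ for all $x\in U$, so $g(x):=F(x,\kappa(x)+a)$ defines an element of $\D^r(U)$. It satisfies $|g-f|_m\le A\cdot\eta(\kappa+a)<\ep$.
\end{proof}

\subsection{Mappings between submanifolds.}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume (i), and let $f\in\D^m(M,N)$ and $\ep\in\D^+(M)$. By the chain rule, restriction from $U_M$ to $M$ is continuous for the Efroymson topologies. So Proposition \ref{pro_open}, applied to the components of $f\circ\pi_M$, provides for each $\delta\in\D^+(M)$ a mapping $g\in\D^r(M,\R^k)$ with $|g-f|_m<\delta$.

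If $g(x)\in U_N$, the $m$-jet of $\pi_N\circ g\circ\pi_M$ at $x\in M$ is a continuous definable function of the $m$-jet of $g\circ\pi_M$. Let $\nu(x)$ be the largest number in $(0,1]$ such that every jet at distance less than $\nu(x)$ from that of $f\circ\pi_M$ has its value in $U_N$ and is sent to distance less than $\ep(x)$ from that of $f\circ\pi_M$. The function $\nu$ is definable and locally bounded away from zero. Hence $\delta(x):=\inf_{x'\in M}(\nu(x')+|x-x'|)$ belongs to $\D^+(M)$, and $\delta\le\nu$. For this $\delta$, the mapping $\pi_N\circ g\in\D^r(M,N)$ satisfies $|\pi_N\circ g-f|_m<\ep$. This proves (iii), which contains (ii).

Assume (ii). Let $X\subset\R^n$ be nonempty, closed and definable. Take $g\in\D^r(\R^{n+1})$ such that $|g(x,t)-d(x,X)|<1/(1+t^2)$. Then $X=\{x:\lim_{t\to\infty}g(x,t)=0\}$ belongs to the structure generated by $g$. Every definable set is a Boolean combination of closed definable sets, so $\D$ is $\C^r$-generated. Finally, a definable function $f:\R\to\R$ is continuous on some $[a,+\infty)$, and is dominated there by any approximation of $f(\max(t,a))+1$ to within $1$. So $\D$ is $\C^r$-bounded.
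\end{proof}

\section{Approximations in three kinds of structures}\label{sect_examples}

\subsection{Denjoy--Carleman structures.}
Let $1\le M_0\le M_1\le\cdots$ be such that $(M_p/p!)$ is logarithmically convex and $\sum M_p/M_{p+1}=\infty$. A function is \emph{of class $\C(\mathbf M)$} on a compact box if, on a neighborhood of this box, it is $\C^\infty$ and satisfies $|\pa^\alpha f|\le A^{|\alpha|+1}M_{|\alpha|+j}$ for all $\alpha$, with $A$ and $j$ independent of $\alpha$. This class contains the analytic functions and is stable under composition. The functions of class $\C(\mathbf M)$ on the cubes $[-1,1]^n$ generate a polynomially bounded o-minimal structure $\R_{\C(\mathbf M)}$. For some sequences, it does not admit analytic cell decomposition. All these facts are in \cite{rsw}.

\begin{thm}\label{thm_dc}
Every structure $\R_{\C(\mathbf M)}$ is $\C^\omega$-generated. Hence its definable $\C^m$ mappings between definable analytic submanifolds have definable analytic approximations in the $\C^m$ Efroymson topology, for every $m$.
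\end{thm}

\begin{proof}
We use Abel summation. Let $f$ be of class $\C(\mathbf M)$ on $[-1,1]^n$. Let $c_k$, $k\in\mathbb Z^n$, be the Fourier coefficients of $f(\sin x_1,\dots,\sin x_n)$, and put $\|k\|:=\max|k_i|$. Integration by parts gives $\|k\|^p|c_k|\le A^{p+1}M_{p+j}$ for all $p$. As $\sum_{k\neq0}\|k\|^{-n-1}$ converges, we get, after increasing $A$ and $j$,
$$\sum_k\|k\|^p|c_k|\le A^{p+1}M_{p+j}.$$
So the real function $\Psi(x,s):=\sum_kc_ke^{ik\cdot x-\|k\|s}$ is $\C^\infty$ on $\{s\ge0\}$, with derivatives of order $p$ bounded by $A^{p+1}M_{p+j}$. It is analytic on $\{s>0\}$, since the series converges locally uniformly on the complex domain $\{\operatorname{Re}s>\sum|\operatorname{Im}x_i|\}$.

Let $F(x,t):=\Psi(x,t^2)$. We have
$$\pa_x^\alpha\pa_t^qF(x,t)=\sum_{l\le q/2}\frac{q!}{l!\,(q-2l)!}\,(2t)^{q-2l}\,(\pa_x^\alpha\pa_s^{q-l}\Psi)(x,t^2).$$
The fraction is at most $3^q\,l!$. The sequence $(M_p/p!)$ is nondecreasing, because it is logarithmically convex and $M_0\le M_1$. Hence $l!\,M_{p+j-l}\le M_{p+j}$ for $p:=|\alpha|+q$. It follows that $F$ is of class $\C(\mathbf M)$ on every compact box.

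The restriction of $F$ to $(-2,2)^n\times(0,1)$ is thus both definable and analytic, as is the restriction of $\sin$ to $(-2,2)$. The function $f$ is definable from these two, since $f(\sin x_1,\dots,\sin x_n)=\lim_{t\to0}F(x,t)$. As open boxes are Nash diffeomorphic to Euclidean spaces, the structure is $\C^\omega$-generated. Theorem \ref{thm_main} gives the rest.
\end{proof}

\subsection{A structure with a nowhere smooth function.}

\begin{thm}\label{thm_nowhere}
There is an analytic function on $\R^2$ that generates a polynomially bounded o-minimal structure in which some definable function on $(-1,1)$ is $\C^\infty$ on no open interval. This structure does not admit $\C^\infty$ cell decomposition, but it satisfies the conditions of Theorem \ref{thm_main} for both $r=\omega$ and $r=\infty$.
\end{thm}

We need two lemmas. Spaces of $\C^\infty$ functions carry the topology of uniform convergence of each derivative on compact sets. In the first lemma, o-minimality goes back to A. Grigoriev \cite{grigoriev}. Since we also need polynomial boundedness, we give the argument of O. Le Gal \cite{legal} (see also \cite{lr}), written for two variables.

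\begin{lem}\label{lem_residual}
For $u$ in a residual subset of $\C^\infty(\R^2)$, the restriction of $u$ to $[-1,1]^2$ generates a polynomially bounded o-minimal structure.
\end{lem}

\begin{proof}
By the multijet transversality theorem, the following holds for $u$ in a residual set. For all $k$, $N$ and all distinct $a_1,\dots,a_k\in\R^2$, the vector $J_N(u):=(\pa^\alpha u(a_i))_{i\le k,|\alpha|\le N}$ lies in no algebraic set of codimension greater than $2k$ defined over $\mathbb Q$. Fix such a function $u$. Given the $a_i$ and a finitely generated field $\Bbbk\subset\R$, the number of coordinates of $J_N(u)$ minus their transcendence degree over $\Bbbk$ is nondecreasing in $N$ and bounded. It is therefore eventually constant. This means that for some $N$
\begin{equation}\label{eq_independent}
\text{the }\pa^\alpha u(a_i),\ |\alpha|>N,\text{ are algebraically independent over }\Bbbk(J_N(u)).
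\end{equation}

Let $\G$ be the smallest class of $\C^\infty$ germs at the origins of the spaces $\R^n$ that contains the polynomials and the germs $u(a+\cdot)$, $a\in\R^2$, and is stable under the following operations:
\begin{itemize}
\item partial derivatives, and compositions $g\circ(h-h(0))$, where $h$ is a tuple;
\item the divisions $g\mapsto(g-g_{|x_i=0})/x_i$;
\item solving $g(x',\phi(x'))=g(0)$, $\phi(0)=0$, when $\pa_ng(0)\ne0$.
\end{itemize}
This is a family of algebras. By induction on the operations, every germ of $\G$ has a representative whose germs at all points belong to $\G$ after translation. By \cite[Section 3 and Theorems 5.2, 5.4]{rsw}, if such a class contains no nonzero flat germ, then the functions that are locally in it, restricted to compact boxes, generate a polynomially bounded o-minimal structure.

So let $f\in\G$ be flat. It is built by finitely many operations from polynomials and from germs $u(a_i+\cdot)$, with $a_1,\dots,a_k$ distinct. Let $\Bbbk$ be generated by the coefficients of these polynomials. By induction on the operations, there are a neighborhood $\mathcal N$ of $u$ and an open ball $B$ centered at $0$ such that:
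\begin{enumerate}[(a)]
\item the same operations, applied to $v\in\mathcal N$, yield a function $f_v\in\C^\infty(B)$, which depends continuously on $v$ and is analytic if $v$ is a polynomial;
\item each Taylor coefficient of $f_v$ at $0$ is a rational function over $\Bbbk$ of finitely many of the $\pa^\alpha v(a_i)$, whose denominator does not vanish on $\mathcal N$.
\end{enumerate}
For (a), one writes the division as $\int_0^1\pa_ig(x_1,\dots,sx_i,\dots,x_n)\,ds$. In (b), denominators only come from the finitely many numbers $\pa_ng(0)$ of the third operation.

The numerators in (b) vanish at $u$. By (\ref{eq_independent}), they vanish at every $v$ with $J_N(v)=J_N(u)$. If such a $v\in\mathcal N$ is a polynomial, then $f_v$ is analytic and flat, hence zero. These polynomials accumulate at $u$, by Weierstrass approximation and Hermite interpolation. Thus $f=0$.
\end{proof}

\begin{lem}\label{lem_closed}
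There are closed subsets $F_{i,L}$ of $\C^\infty(\R^2)$, $i,L\ge1$, with the following properties.
\begin{enumerate}[(a)]
\item If a family of $\C^\infty$ functions on $\R^2$ is definable in a polynomially bounded o-minimal structure, then for every $i$ it is contained in some $F_{i,L}$.
\item Every $v\in\bigcap_i\bigcup_LF_{i,L}$ generates a polynomially bounded o-minimal structure.
\end{enumerate}
\end{lem}

\begin{proof}
Call \emph{system} a $q$-tuple $\Phi$ of polynomial expressions, with rational coefficients, in variables $(x,b,w)\in\R\times\R^p\times\R^q$ and in the values of the derivatives of an unspecified function $v$ at pairs of these variables. Given $v$, a \emph{branch} of $\Phi$ on a compact interval $I$ is the first component of a continuous mapping $w:I\to\R^q$ such that, for some fixed $b$, each $w(x)$ is a nondegenerate zero of $\Phi(x,b,\cdot)$.

Enumerate the pairs $(\Phi,a)$, with $\Phi$ a system and $a\in\N$. For the $i$-th pair, let $F_{i,L}$ be the set of the functions $v$ such that
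\begin{enumerate}[(1)]
\item for all $(x,b)$, the mapping $\Phi(x,b,\cdot)$ has at most $L$ nondegenerate zeros;
\item no branch $h$ of $\Phi$ on $[a,a+L]$ satisfies $h'>h>0$.
\end{enumerate}
By the implicit function theorem, the negations of (1) and (2) are open conditions on $v$. So $F_{i,L}$ is closed.

(a) By uniform finiteness, (1) holds throughout the family for large $L$. The graph of a mapping $w$ as above is a connected component of the set of nondegenerate zeros $(x,w)$ over $I$. Hence the branches on the intervals $[a,a+l]$, for all $l>0$ and all members of the family, form a definable family. Suppose that (2) fails for arbitrarily large $L$. Then the infimum of $h(a+l)/h(a)$, over the branches on $[a,a+l]$ with $h'>h>0$, is a finite definable function of $l$. It is at least $e^l$, which is impossible.

(b) Let $\A$ be the smallest admissible family containing $v$. Tuples of elements of $\A$ are given by systems, their real coefficients being counted among the parameters $b$.

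Let $P\in\A_q$. Let $L$ be a bound as in (1) for the system (\ref{eq_phi}), with $\lambda$, $c$ and the coefficients of $P$ as parameters. We claim that $P^{-1}(0)$ has at most $L$ connected components. If not, it is a disjoint union of nonempty closed sets $Z_0,\dots,Z_L$. Take a ball $B_s$ whose interior meets all of them, and disjoint open neighborhoods $O_j$ of the $Z_j\cap B_s$. For large $\lambda$, the compact set $Y:=\{\lambda P^2+|w|^2\le s^2\}$ is contained in $\bigcup O_j$. On each compact set $Y\cap O_j$, the function $\lambda P^2+|w|^2$ equals $s^2$ on the boundary and is smaller somewhere. So, for small $c$, the function $\lambda P^2+|w-c|^2$ has a local minimum in each $O_j$. By Sard's theorem, we can take for $c$ a regular value of $\lambda P\nabla P+w$. We get $L+1$ nondegenerate zeros of (\ref{eq_phi}), a contradiction.

The bound does not depend on the coefficients of $P$. Adding squares of affine functions to $P^2$, we see that Theorem \ref{thm_wilkie} applies. So $v$ generates an o-minimal structure. If it were not polynomially bounded, it would define $e^{2x}$ \cite{miller_exp}. Apply Lemma \ref{lem_generic} to this function, with $m=1$, and take $a\in\N$ with $[a,+\infty)\subset V$. We get a system whose branches approximate $e^{2x}$ and its derivative arbitrarily well on each $[a,a+L]$. Then (2) fails for every $L$, a contradiction.
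\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nowhere}]
Let $Q:=(-1,1)\times(0,1)$ and $\|v\|_p:=\sup_Q|v|_p$. By means of a Nash diffeomorphism $Q\to\R^2$, we regard the $F_{i,L}$ as closed subsets of $\C^\infty(Q)$. We claim that, for every Nash function $S$ on $Q$ and every $i$, there are a polynomial $P$, integers $L$ and $p$, and $\delta>0$ such that
\begin{equation}\label{eq_stable}
S+\lambda(P+v)\in F_{i,L}\quad\text{for all }\lambda\in[0,1]\text{ and }v\in\C^\infty(Q)\text{ with }\|v\|_p\le\delta.
\end{equation}

Indeed, by Lemmas \ref{lem_residual} and \ref{lem_closed}(a), the closed sets
$$\{u\in\C^\infty(\R^2):\ S+\lambda u_{|Q}\in F_{i,L}\text{ for all }\lambda\in[0,1]\},\qquad L\ge1,$$
cover a residual set. One of them thus has an interior point, which we may take to be a polynomial $P$. The restriction mapping $\C^\infty(\R^2)\to\C^\infty(\overline Q)$ is onto, hence open. This gives (\ref{eq_stable}) for $v\in\C^\infty(\overline Q)$. A general $v$ is the limit in $\C^\infty(Q)$ of its compositions with the homotheties of ratio less than $1$ about the center of $Q$. These are smooth on $\overline Q$ and have no larger norm. As $F_{i,L}$ is closed, the claim follows.

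Let $a_1,a_2,\dots$ be distinct and dense in $(-1,1)$. We construct
$$G:=\sum_{i\ge1}(\lambda_iP_i+c_i\sigma_i),\qquad\sigma_i(x,y):=\big((x-a_i)^2+y^2\big)^{p_i+1/2}.$$
At stage $i$, the claim is applied to $i$ and to the sum of the terms of index less than $i$. It provides $P_i$, $L_i$, $p_i$ and $\delta_i$, and we may assume $p_i>p_{i-1}$. The function $\sigma_i$ is $\C^{2p_i}$ on $\R^2$ and Nash on $Q$. It has a bounded holomorphic extension to
$$\tilde Q:=\{(x,y)\in\mathbb C^2:\ |x|<2,\ |y|<2,\ |\operatorname{Im}x|+|\operatorname{Im}y|<\operatorname{Re}y\},$$
because $(x-a_i)^2+y^2$ has positive real part there. We then choose $\lambda_i,c_i\in(0,1]$ so small that:
\begin{itemize}
\item $|\lambda_iP_i|+|c_i\sigma_i|\le2^{-i}$ on $\tilde Q$;
\item $\|\lambda_iP_i\|_{2p_j}\le2^{-i-1}\lambda_j\delta_j$ for $j<i$, and $\|c_i\sigma_i\|_{2p_j}\le2^{-i-1}\lambda_j\delta_j$ for $j\le i$.
\end{itemize}

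The function $G$ is analytic on $Q$ and continuous on $\overline Q$. For each $j$, the sum of all the terms that follow $\lambda_jP_j$ is $\C^{2p_j}$ on $\overline Q$, with norm $\|\cdot\|_{2p_j}$ at most $\lambda_j\delta_j$. By (\ref{eq_stable}), $G\in F_{j,L_j}$. By Lemma \ref{lem_closed}(b), $G_{|Q}$ generates a polynomially bounded o-minimal structure.

This structure defines $G(x,0)=\lim_{y\to0}G(x,y)$. Near $a_j$, this function is the sum of $c_j|x-a_j|^{2p_j+1}$ and a $\C^{2p_j+2}$ function. So it is not $\C^\infty$ near any $a_j$.
\end{proof}

\subsection{A structure in which approximation fails.}
Le Gal and Rolin \cite{lr} constructed a function $H:\R\to\R$ with the following properties (see also \cite{guenet}, which repairs a step in the proof of the last one).
\begin{itemize}
\item The germ of $H$ at $0$ has a $\C^k$ representative for every $k$, but no $\C^\infty$ representative.
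\item Outside each neighborhood of $0$, $H$ is piecewise polynomial, with finitely many pieces.
\item The expansion $\R_H$ of the real ordered field by $H,H',H'',\dots$ (extended by zero where they do not exist) is o-minimal and model complete.
\end{itemize}

\begin{thm}\label{thm_failure}
The structure $\D=\R_H$ is polynomially bounded, and every element of $\D^\infty(\R^n)$ is semialgebraic. The set $\D^\infty(\R^2)$ is not dense in $\D^0(\R^2)$ for the $\C^0$ Efroymson topology.
\end{thm}

\begin{proof}
The graph of each $H^{(k)}$ is a countable union of semialgebraic sets. Such unions are stable under finite unions, finite intersections, products and projections. By model completeness, every definable set is of this form. By Baire's theorem, every definable function on $\R^n$ is then semialgebraic on some ball. In particular $\exp$ is not definable, so $\D$ is polynomially bounded \cite{miller_exp}.

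Let $g\in\D^\infty(\R^n)$. There is a nonzero polynomial $P$ such that $P(x,g(x))=0$ on some ball. In a polynomially bounded structure, a definable $\C^\infty$ function on $\R^n$ that is flat at one point is zero \cite{miller_qa}. So the identity holds on $\R^n$. As $g$ is continuous, its graph is the closure of a union of cells of a semialgebraic cell decomposition of $P^{-1}(0)$. Thus $g$ is semialgebraic.

Let $f\in\D^0(\R)$ agree with $H$ near $0$. If some $g\in\D^\infty(\R^2)$ satisfied $|g(x,t)-f(x)|<1/(1+t^2)$, then $f=\lim_{t\to\infty}g(\cdot,t)$ would be semialgebraic. The function $H$ would then be $\C^\infty$ on a punctured neighborhood of $0$. Being $\C^k$ near $0$ for every $k$, it would be $\C^\infty$ near $0$, a contradiction.
\end{proof}

\end{document}
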